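\documentclass[aps,prl,twocolumn,10pt,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\shc}{\operatorname{shc}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Optimal Phase Amplification via Weak Measurements in Noisy Interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest amplification of a small phase by postselection in a noisy interferometer is determined, with arbitrary entanglement and feedback allowed. For $n$ passes and success probability $p$, the squared gain is asymptotic to $2\cF n\ln(1/p)$ when $1\ll\ln(1/p)\ll n$, and $\cF$ is given by a formula involving one pass only. A collective filter reaches this value, whereas the gain of every single-photon filter is bounded. Closed forms are obtained for an interferometer with loss and finite visibility and for a gravitational-wave detector with classical displacement noise. The filter outperforms a threshold on the best conventional readout by a factor that can be arbitrarily large, although it does not improve the average sensitivity.
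\end{abstract}

\maketitle

{\it Introduction.}
Gravitational waves are observed through minute phase shifts in laser interferometers \cite{ligo}, whose quantum noise is ultimately limited by optical loss \cite{miao}. Weak measurement \cite{aav} magnifies a small signal in a rare, postselected part of the data. Hu and Zhang \cite{hu} used it to construct a universal phase amplifier and proposed a gravitational-wave observatory based on it (WMA-LIGO), with an estimated gain of $10^3$. Their analysis assumes ideal optics.

The ideal case is now well understood. A filter with success probability $p$ can raise the Fisher information of the accepted data by the factor $1/p$ \cite{as,lg,jenne}, and entanglement raises it further \cite{pang}. The information averaged over all runs never increases \cite{combes}. With noise, Salvati {\it et al.} \cite{salvati} found that the gain of a filter acting on one qubit is bounded, however small $p$ is. Collective filters have been optimized for dephased qubits when the phase is completely unknown \cite{calsamiglia}, and postselected discrimination of channels has been solved when $p$ is unrestricted \cite{regula}. Without postselection, the asymptotic precision of adaptive protocols is also known \cite{ddm,zhou}. To our knowledge, none of these works gives the best small-signal gain at a prescribed $p$ when many noisy photons are used together.

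In this letter, we find that gain and a scheme that reaches it. The result holds for every finite-dimensional interferometer whose noise covers the signal, in a sense defined below, and for all adaptive protocols. We then evaluate it for WMA-LIGO and solve the corresponding problem for the dark-port field of a gravitational-wave detector.

{\it Phase amplification in the presence of noise.}
We first recall the ideal amplifier of Ref.~\cite{hu}. A phase $\theta$ becomes a rotation $\phi=\arctan(\theta/\delta)$ of the polarization, with a success probability of order $\delta^2$. The readout probabilities are $(1\pm\sin\phi)/2$, so their Fisher information at $\theta=0$ is the square of the gain $1/\delta$.

We use this property to define the gain of any protocol. One pass through the interferometer is a channel $\mathcal N_\theta$ between finite-dimensional systems. A protocol makes $n$ passes, with arbitrary ancillas and $\theta$-independent operations between them. It ends in a measurement, some of whose outcomes are accepted. Outcome $k$ has probability $P_k$ and score $y_k=\partial_\theta\ln P_k$, both taken at $\theta=0$. The squared gain is the Fisher information of the accepted data,
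\begin{equation}
G^2=\operatorname{Var}(y\,|\,\text{accepted}).
\end{equation}
Optimizing the measurement turns this into the postselected quantum Fisher information. Let $G(n,p)$ be the supremum of $G$ over all protocols that accept with probability at least $p$.

Write $\mathcal N_0(\cdot)=\Tr_E[W\cdot W^\dagger]$, where $W$ is an isometry and the environment $E$ is minimal. We assume that the noise covers the signal, meaning that
\begin{equation}
\partial_\theta\mathcal N_\theta(\cdot)|_{\theta=0}=\Tr_E[(1\otimes M)W\cdot W^\dagger]
\label{cover}
\end{equation}
for a Hermitian $M\neq0$. Equivalently, the derivative of the Choi matrix lies within its support \cite{hayashi}. This holds whenever the Choi matrix has full rank. It fails for the ideal interferometer, where the gain can grow as $p^{-1/2}$.

Define $\Phi(X)=W^\dagger(1\otimes X)W$. Its adjoint $\Phi_*$ maps an input state $\tau>0$ to the environment state $\omega_\tau>0$. Trace preservation gives $\Phi(M)=0$. Choose a Hermitian basis $\{X_a\}$ of $\ker\Phi$, expand $M=\sum_am_aX_a$, and set
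\begin{equation}
\begin{gathered}
C_{ab}=\Tr\omega_\tau X_aX_b,\qquad C_u=(1-u)C+uC^T,\\
L=\Big(\int_0^1C_u^{-1}du\Big)^{-1},\qquad f(\tau)=m^TLm .
\end{gathered}
\end{equation}
The real matrix $L$ is the logarithmic mean \cite{kubo} of $C$ and $C^T$. Our main result is that
\begin{equation}
\boxed{\;\frac{G(n,p)^2}{2n\ln(1/p)}\longrightarrow\cF=\sup_{\tau>0}f(\tau)\;}
\label{main}
\end{equation}
along every sequence with $p\to0$ and $\ln(1/p)/n\to0$. The next two sections prove the upper and the lower bound. We abbreviate $\Lambda=\ln(1/p)$ and prepare two tools.

The first tool describes postselection from the side of the environment. Purify the controls and give the purifying systems to the laboratory, which can only help. The laboratory and the $n$ environments then share a pure state $|\Psi\rangle$, with marginal $\rho$ on the environments. An event with effect $\Pi$ and probability $q$ leaves the environments in the state
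\begin{equation}
\sigma=q^{-1}\Tr_{\rm lab}\Pi|\Psi\rangle\langle\Psi|\le\rho/q .
\end{equation}
By Eq.~(\ref{cover}) and the product rule, its mean score is
\begin{equation}
\bar y=\partial_\theta\ln q=\Tr\sigma M_{\rm tot},\qquad M_{\rm tot}=\sum_{j=1}^nM^{(j)},
\label{score}
\end{equation}
where $M^{(j)}$ acts on the $j$th environment. Conversely, every decomposition of $\rho$ into positive operators is produced by some measurement in the laboratory \cite{hjw}.

The second tool is a variational formula. Let $\|A\|^2_{\omega,u}=\Tr\omega[(1-u)A^\dagger A+uAA^\dagger]$. For $Z=\sum_az_aX_a$ we have $\|Z\|^2_{\omega_\tau,u}=z^\dagger C_uz$. Completing the square gives
\begin{equation}
f(\tau)=\min_Z\int_0^1\|Z(u)\|^2_{\omega_\tau,u}\,du ,
\label{var}
\end{equation}
where $Z(u)\in\ker\Phi$ and $\int_0^1Z\,du=M$. The minimizer is $z(u)=C_u^{-1}Lm$. In particular, $f$ is concave and $0<f\le\|M\|^2$.

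Split $C=C_R+iC_I$ into real and imaginary parts. Since $C$ and $C^T$ are positive definite, $iC_R^{-1}C_I$ is diagonalizable with real eigenvalues $\tanh\nu$. Let $m_\nu$ be the spectral components of $m$ and let $M_\nu\in\ker\Phi$ be the corresponding operators. Then $\sum_\nu M_\nu=M$ and $M_{-\nu}=M_\nu^\dagger$. With $\shc\nu=\sinh\nu/\nu$ and $d_\nu(u)=(1-u)e^\nu+ue^{-\nu}$, the matrix $C_R^{-1}C_u$ acts on $m_\nu$ as $d_\nu(u)/\cosh\nu$. Hence
\begin{equation}
Z(u)=\sum_\nu\frac{\shc\nu}{d_\nu(u)}M_\nu,\quad
f=\sum_\nu\frac{\tanh\nu}{\nu}\,m_\nu^\dagger C_Rm_\nu .
\label{spec}
\end{equation}
Removable singularities are always filled in by continuity.

{\it Upper limit of the amplification.}
For the minimizer in Eq.~(\ref{var}), define
\begin{equation}
Q=\int_0^1[(1-u)Z^\dagger Z+uZZ^\dagger]\,du .
\end{equation}
We have $f(\tau')\le\Tr\tau'\Phi(Q)$ with equality at $\tau'=\tau$, so $\Phi(Q)$ is the gradient of $f$ at $\tau$. Fix $\epsilon>0$ and let $d$ be the input dimension. Choose the state $\tau$ that maximizes $f(\tau)+(\epsilon/d)\ln\det\tau$. This state has full rank, and stationarity reads $\Phi(Q)+(\epsilon/d)\tau^{-1}=f(\tau)+\epsilon$. Therefore
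\begin{equation}
\Phi(Q)\le\cF+\epsilon .
\label{grad}
\end{equation}
Since $Z(1-u)=Z(u)^\dagger$, the two terms of $Q$ contribute equally. Using $e^\nu d_{\nu'}-e^{-\nu'}d_{-\nu}=2(1-u)\sinh(\nu+\nu')$ and $\int_0^1du/d_\nu=1/\shc\nu$, we obtain
\begin{equation}
\begin{gathered}
Q=\sum_{\nu,\nu'}\frac{c_{\nu\nu'}}{\sinh(\nu+\nu')}M_\nu M_{\nu'},\\
c_{\nu\nu'}=e^\nu\shc\nu'-e^{-\nu'}\shc\nu .
\end{gathered}
\label{Q}
\end{equation}

We now bound the score by complex interpolation, a method known from trace inequalities \cite{sbt} and channel divergences \cite{xu}. For a small real $s$, let $\Gamma(z)$ be the entire matrix function solving
\begin{equation}
\Gamma'(z)=\tfrac12B(z)\Gamma(z),\qquad\Gamma(0)=1,
\end{equation}
where $B=sB_1+s^2B_2$ and
\begin{equation}
\begin{gathered}
B_1(z)=\sum_\nu M_\nu e^{\nu z},\qquad
B_2(z)=\sum_\Omega Q_\Omega\frac{1-e^{\Omega z}}{\shc\Omega},\\
Q_\Omega=\sum_{\nu+\nu'=\Omega}\frac{c_{\nu\nu'}}{2(\nu+\nu')}M_\nu M_{\nu'} .
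\end{gathered}
\end{equation}
Here $Q_{-\Omega}=Q_\Omega^\dagger$, and Eq.~(\ref{Q}) gives $\sum_\Omega Q_\Omega/\shc\Omega=Q/2$. For real $t$, $B(it)$ is Hermitian, so $\Gamma(it)$ is unitary. Both $B$ and $\Gamma$ are bounded on the strip $0\le\operatorname{Re}z\le1$, and $B(0)=sM$.

The matrix $T(r)=\Gamma(r+it)\Gamma(r+it)^\dagger$ obeys $T'=(BT+TB^\dagger)/2$ with $T(0)=1$. Its first-order term is $s\sum_\nu M_\nu e^{i\nu t}\sinh(\nu r)/\nu$. At second order, $B_1$ contributes to $T(1)$ the operators $M_\nu M_{\nu'}e^{i(\nu+\nu')t}$ with coefficients
\begin{equation}
\frac12\int_0^1\Big[e^{\nu r}\frac{\sinh\nu'r}{\nu'}+e^{-\nu'r}\frac{\sinh\nu r}{\nu}\Big]dr=\frac{c_{\nu\nu'}}{2(\nu+\nu')} .
\end{equation}
To check this, note that $\nu+\nu'$ times the bracket is the derivative of the difference of its two terms. The contribution of $B_1$ is thus $\sum_\Omega Q_\Omega e^{i\Omega t}$. That of $B_2$ is $Q/2-\sum_\Omega Q_\Omega e^{i\Omega t}$, so the oscillating parts cancel. The first-order term lies in $\ker\Phi$. By Eq.~(\ref{grad}), uniformly in $t$ and for small $|s|$,
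\begin{equation}
\ln\|\Phi(T(1))\|\le\psi(s)\equiv\tfrac12(\cF+\epsilon)s^2+c|s|^3,
\end{equation}
where $c$ depends only on the channel and on $\epsilon$.

For every adaptive protocol and every $T\ge0$,
\begin{equation}
\Tr\rho\,T^{\otimes n}\le\|\Phi(T)\|^n .
\end{equation}
Indeed, $T$ on the last environment pulls back to $\Phi(T)\le\|\Phi(T)\|$ on the last input, and the argument repeats for the earlier passes.

Now take an event of probability $q$ and put $g(z)=\Tr\sigma\Gamma(z)^{\otimes n}$. Then $g(0)=1$, $g'(0)=s\bar y/2$ and $|g(it)|\le1$. Moreover,
\begin{equation}
|g(1+it)|^2\le\Tr\sigma\,T(1)^{\otimes n}\le e^{n\psi(s)}/q .
\end{equation}
Hadamard's three-lines theorem gives $|g(r)|^2\le(e^{n\psi(s)}/q)^r$ for $0\le r\le1$. Differentiating at $r=0$ yields
\begin{equation}
s\bar y\le\ln(1/q)+n\psi(s).
\label{key}
\end{equation}

Apply Eq.~(\ref{key}) to the events $y\ge a$ and $y\le-a$. For $s>0$ it gives $\Pr(|y|\ge a)\le2e^{n\psi(s)-sa}$. Conditioned on acceptance, this tail is at most $e^{-s(a-a_0)}$, where $a_0=[n\psi(s)+\ln(2/p)]/s$. Integrating the tail gives $G^2\le a_0^2+2a_0/s+2/s^2$, and so
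\begin{equation}
G(n,p)\le\frac{n\psi(s)+\ln(2/p)+2}{s} .
\end{equation}
Choose $s^2=2\Lambda/[n(\cF+\epsilon)]$, which tends to zero. Then $G^2\le[2+o(1)]n\Lambda(\cF+\epsilon)$. Since $\epsilon$ is arbitrary, the upper bound in Eq.~(\ref{main}) follows.

{\it Optimal amplification scheme.}
The scheme consists of entangled probes, prepared in blocks of $b$ passes, and one filter acting on all blocks. It uses no feedback.

Fix $\tau_0>0$, and write $f=f(\tau_0)$ and $Z(u)$ for its minimizer. Let $\pi(\tau)$ be a probability density supported on full-rank states near $\tau_0$, with $\sqrt\pi$ smooth. Each block is prepared in a purification of $\int\pi(\tau)\tau^{\otimes b}d\tau$. Its environment state is
\begin{equation}
\varrho=\int\pi(\tau)\,\omega_\tau^{\otimes b}\,d\tau>0 .
\end{equation}
We first find a direction in which $\varrho$ can be tilted at a small cost in relative entropy.

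Let $\mathcal J_{\omega,u}(A)=(1-u)A\omega+u\omega A$. For any operator $\xi$, define
\begin{equation}
\chi_{\omega,u}(\xi)=\Tr\xi^\dagger\mathcal J_{\omega,u}^{-1}(\xi)=\max_A\frac{|\Tr A^\dagger\xi|^2}{\|A\|^2_{\omega,u}} .
\end{equation}
The last form shows that $\chi$ is jointly convex in $(\omega,\xi)$. In the eigenbasis of $\omega$ one sees that $\int_0^1\chi_{\omega,u}(\xi)du$ is the Kubo--Mori metric. For traceless Hermitian $\xi$, it is the second derivative of $D(\omega+s\xi\|\omega)$ at $s=0$.

Put $\xi_u=\mathcal J_{\omega_{\tau_0},u}(Z(u))$. These operators are traceless, and $\xi_{1/2}$ is Hermitian. The numbers $\Tr X_a\xi_u=(C_uz(u))_a=(Lm)_a$ do not depend on $u$. Hence $\xi_u-\xi_{1/2}$ annihilates $\ker\Phi$, and it equals $\Phi_*(\gamma_u)$ for a traceless $\gamma_u$ that is continuous in $u$.

Let $\mathcal D_\tau(\xi)$ be the sum of the $b$ operators obtained by replacing one factor of $\omega_\tau^{\otimes b}$ with $\xi$. Then $\mathcal D_\tau(\Phi_*(\gamma_u))$ is the derivative $\partial_{\gamma_u}\omega_\tau^{\otimes b}$, extended linearly to complex directions. Integration by parts gives, for every $u$,
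\begin{equation}
\begin{split}
\Xi&\equiv\int\pi\,\mathcal D_\tau(\xi_{1/2})\,d\tau\\
&=\int\big[\pi\,\mathcal D_\tau(\xi_u)+(\partial_{\gamma_u}\pi)\,\omega_\tau^{\otimes b}\big]d\tau .
\end{split}
\end{equation}
We apply convexity to a different representation for each $u$. The cross terms vanish because $\Tr\xi_u=0$, leaving
\begin{equation}
\chi_{\varrho,u}(\Xi)\le b\int\pi\,\chi_{\omega_\tau,u}(\xi_u)\,d\tau+\int\frac{|\partial_{\gamma_u}\pi|^2}{\pi}\,d\tau .
\end{equation}
At $\tau=\tau_0$, $\int_0^1\chi_{\omega_\tau,u}(\xi_u)du=f$ by Eq.~(\ref{var}). The last term above is finite and independent of $b$. Given $0<\epsilon<1$, we take $\pi$ narrow and then $b$ large, so that
\begin{equation}
\int_0^1\chi_{\varrho,u}(\Xi)\,du\le(1+\epsilon)bf,\quad
\Tr\Xi\sum_{j=1}^bM^{(j)}=bf .
\label{tilt}
\end{equation}
The equality uses $\Tr M\xi_{1/2}=m^TLm$. From now on $\pi$ and $b$ are fixed.

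Use $N=\lfloor n/b\rfloor$ blocks, so that $\rho=\varrho^{\otimes N}$, and set
\begin{equation}
\sigma_\pm=(\varrho\pm s\Xi)^{\otimes N},\qquad s^2=\frac{2(1-\epsilon)\Lambda}{(1+\epsilon)^2Nbf} .
\end{equation}
The mean of $M_{\rm tot}$ in $\sigma_\pm$ is $\pm y_0$, where $y_0=Nsbf$.

The Petz divergence $D_\alpha(\sigma\|\rho)=(\alpha-1)^{-1}\ln\Tr\sigma^\alpha\rho^{1-\alpha}$ is additive. For one block it is smooth in $(\alpha,s)$ near $(1,0)$, and its Hessian in $s$ tends to the Kubo--Mori metric as $\alpha\to1$ \cite{wilde}. By Eq.~(\ref{tilt}) there is a fixed $\alpha\in(1,2]$ such that $D_\alpha(\sigma_\pm\|\rho)\le(1-\epsilon)\Lambda$ once $s$ is small.

Let $\lambda=1/(2p)$, and let $\Delta_\pm$ be the positive part of $\sigma_\pm-\lambda\rho$. Measure the projector onto its support. The probability of this outcome in $\sigma_\pm$ is at least $\Tr\Delta_\pm$, and at least $\lambda$ times its probability in $\rho$. Data processing for $D_\alpha$ \cite{petz} then gives
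\begin{equation}
\Tr\Delta_\pm\le e^{(\alpha-1)(D_\alpha-\ln\lambda)}\to0 .
\end{equation}
Following Datta and Renner \cite{datta}, define
\begin{equation}
A_\pm=(\lambda\rho)^{1/2}(\lambda\rho+\Delta_\pm)^{-1/2},\quad\sigma'_\pm=A_\pm\sigma_\pm A_\pm^\dagger .
\end{equation}
Each $A_\pm$ is a contraction, and $\sigma'_\pm\le\lambda\rho$. Dropping the signs, we also have
\begin{equation}
\begin{split}
\|(1-A)\sigma^{1/2}\|_2^2&\le\Tr(\lambda\rho+\Delta)(2-A-A^\dagger)\\
&\le2\Tr\Delta ,
\end{split}
\label{close}
\end{equation}
where the last step uses $(\lambda\rho+\Delta)^{1/2}\ge(\lambda\rho)^{1/2}$. Thus $\Tr\sigma'_\pm\to1$.

The two operators $\sigma'_\pm/(2\lambda)$ sum to at most $\rho$. They therefore correspond to two outcomes of a measurement in the laboratory, and we accept these two. The success probability is $[2-o(1)]p$.

It remains to find the scores. In the state $\rho$, $M_{\rm tot}$ is a sum of $N$ independent bounded variables of mean zero. Hoeffding's inequality and $\sigma'_\pm\le\lambda\rho$ give $\Tr\sigma'_\pm M_{\rm tot}^2=O(N\Lambda)$. Put $Y=M_{\rm tot}\mp y_0$. The Cauchy--Schwarz inequality and Eq.~(\ref{close}) give
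\begin{equation}
\begin{split}
|\Tr\sigma'_\pm Y|&\le\sqrt{\Tr\sigma_\pm Y^2}+\sqrt{2\Tr\Delta_\pm\,\Tr\sigma'_\pm Y^2}\\
&=O(\sqrt N)+o(\sqrt{N\Lambda})=o(y_0).
\end{split}
\end{equation}
The two outcomes are asymptotically equally likely and have scores $\pm y_0[1+o(1)]$. Hence
\begin{equation}
G^2=[2+o(1)]\,n\Lambda f\,\frac{1-\epsilon}{(1+\epsilon)^2} .
\end{equation}
Letting $\epsilon\to0$ and optimizing $\tau_0$ completes the proof of Eq.~(\ref{main}). If the two outcomes are stored as the two circular polarizations of a photon, its differential probability has slope $G[1+o(1)]$, as for the pointer of Ref.~\cite{hu}.

{\it Weak measurement amplification in a gravitational-wave interferometer.}
The polarizing Michelson interferometer of WMA-LIGO applies the phase $e^{i\theta}$ to $|V\rangle$ relative to $|H\rangle$. Suppose that each pass has transmission $0<\eta<1$ and that independent dephasing reduces the visibility to $0<v<1$. The scheme of Ref.~\cite{hu}, with equal loss on all paths, is a protocol with $n=1$ whose path label is kept in an ancilla.

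The environment is a direct sum of two qubits. If the photon survives, $|H\rangle$ and $|V\rangle$ leave the first qubit in the states $\cos(\vartheta/2)|0\rangle\pm\sin(\vartheta/2)|1\rangle$, where $\cos\vartheta=v$. If the photon is lost, its state passes to the second qubit. Equation~(\ref{cover}) holds with
\begin{equation}
M=\kappa X_1,\qquad X_1=\hat\sigma_y\oplus0,\qquad\kappa=\frac{v}{\sqrt{1-v^2}} .
\end{equation}
By Eq.~(\ref{score}), every single-pass amplifier has $G\le\kappa$, in agreement with Ref.~\cite{salvati}. A gain of $10^3$ would need $1-v\lesssim5\times10^{-7}$.

Conjugating $\tau$ by $\hat\sigma_z$ or $\hat\sigma_x$ acts on the environment as a unitary that maps $M$ to $\pm M$. The concave function $f$ is therefore largest at $\tau=1/2$. There,
\begin{equation}
\omega=\tfrac\eta2(1+v\hat\sigma_z)\oplus\tfrac{1-\eta}2\,1 .
\end{equation}
A second element of $\ker\Phi$ is
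\begin{equation}
X_2=\hat\sigma_x\oplus\Big(-\frac{\eta\sin\vartheta}{1-\eta}\hat\sigma_z\Big).
\end{equation}
Complete the basis with operators $X$ whose first diagonal block has no $\hat\sigma_x$ or $\hat\sigma_y$ component. The condition $\Tr\hat\sigma_z\Phi(X)=0$ then removes the $\hat\sigma_z$ component of the second block. It follows that $\Tr\omega XX_1=\Tr\omega XX_2=0$. Only the block of $C$ belonging to $X_1$ and $X_2$ matters:
\begin{equation}
C=\eta\begin{pmatrix}1&-iv\\ iv&\dfrac{1-\eta v^2}{1-\eta}\end{pmatrix}.
\end{equation}
The eigenvalues of $iC_R^{-1}C_I$ are $\pm x$, and Eq.~(\ref{spec}) gives
\begin{equation}
\cF=\frac{\eta v^2}{1-v^2}\,\frac{x}{\artanh x},\qquad x=v\sqrt{\frac{1-\eta}{1-\eta v^2}} .
\label{closed}
\end{equation}

We compare this with a threshold on conventional data. The Kraus-operator bound \cite{ddm} limits the Fisher information per pass to $4\|\Phi(A^\dagger A)\|$ whenever $A+A^\dagger=M$ and $\Phi(A)=0$. Taking $A=M/2+iaX_2$ and optimizing the real number $a$ gives
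\begin{equation}
F=\eta\kappa^2(1-x^2)=\frac{\eta v^2}{1-\eta v^2} .
\end{equation}
Suppose that blocks of any fixed size are measured separately, with any probes and classical feedback, and that postselection acts on the record. The score is then a martingale with bounded increments and total conditional variance at most $nF$. Freedman's inequality \cite{freedman} and the tail integration used above give $G^2\le[2+o(1)]nF\Lambda$. The collective filter exceeds this limit by the factor
\begin{equation}
\frac{\cF}{F}=\frac{x}{(1-x^2)\artanh x}>1,
\end{equation}
which diverges as $v\to1$. For $v=0.999$ and $\eta=0.9$, the single-photon gain stops at $22$, while $\cF\approx168$ and $F\approx8.8$. Asymptotically, the same gain is then reached with $\ln(1/p)$ smaller by a factor of $19$.

{\it Quantum noise analysis.}
A working detector also has displacement noise that is common to all photons, such as thermal motion of the mirrors. We treat it with the linearized dark-port field in finitely many time bins, with vacuum variance $1/2$. In bin $t$ the phase quadrature is shifted by $\theta h_t+\zeta_t$. Here $h\ne0$ is a known waveform, and $\zeta$ is unobserved, centered Gaussian noise with a positive definite covariance matrix. Loss follows, and its noise referred to the input is $S_L=(1-\eta)/(2\eta)$.

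The output mode is $\sqrt\eta\,\hat a_t+\sqrt{1-\eta}\,\hat e_t$. We may move the shift onto the vacuum mode $\hat e_t$, where it becomes $(\theta h_t+\zeta_t)/\sqrt{2S_L}$. Every protocol is then a $\theta$-independent measurement of the modes $\hat e_t$, as in Ref.~\cite{takeoka}. This includes protocols with squeezing, recycling, feedback and radiation pressure on the test masses.

Pass to the eigenbasis of the noise covariance, with eigenvalues $S_j$ and waveform components $h_j\ge0$. After a single-mode squeezing and rotation, mode $j$ is a thermal state proportional to $e^{-\beta_j\hat e_j^\dagger\hat e_j}$, displaced by the real amplitude $\theta h_j\sqrt{x_j/(4S_L)}$. Here
\begin{equation}
x_j=\tanh\frac{\beta_j}{2}=\sqrt{\frac{S_L}{S_L+S_j}} .
\end{equation}
The joint state $\rho$ of these modes satisfies $\partial_\theta\rho=\rho^{1/2}K\rho^{1/2}$, where $K=\sum_jk_j(\hat e_j+\hat e_j^\dagger)$ and $k_j=h_j\sqrt{x_j/S_L}\,\sinh(\beta_j/2)$. Define
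\begin{equation}
\cF_h=\sum_j\frac{2k_j^2}{\beta_j}=\sum_j\frac{h_j^2}{S_j}\,\frac{x_j}{\artanh x_j} .
\label{gauss}
\end{equation}

An event with effect $\Pi$ and probability $q$ has mean score $\bar y=\Tr\sigma K$, where $\sigma=\rho^{1/2}\Pi\rho^{1/2}/q\le\rho/q$. Therefore
\begin{equation}
\ln(1/q)\ge D(\sigma\|\rho)\ge\sum_j\beta_j|\Tr\sigma\hat e_j|^2 .
\end{equation}
The second inequality holds because the difference of its sides is the relative entropy of $\sigma$ to $\rho$ displaced to the mean of $\sigma$. The Cauchy--Schwarz inequality gives $\bar y^2\le2\cF_h\ln(1/q)$. Hence $\Pr(|y|\ge a)\le2e^{-a^2/(2\cF_h)}$, and integration yields
\begin{equation}
G^2\le2\cF_h\ln(2e/p)
\label{gbound}
\end{equation}
for every protocol and every $p$.

This bound is asymptotically attained if back-action is compensated and a lossless idler $\hat b_t$ is available. Inject two-mode squeezed vacuum, as in noise sensing \cite{shi,gardner}. A second squeezer extracts the mode
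\begin{equation}
\frac{\hat a_t^{\rm out}-\sqrt\eta\,\hat b_t^\dagger}{\sqrt{1-\eta}}=\hat e_t+\frac{\hat a_t-\hat b_t^\dagger}{\sqrt{2S_L}} .
\end{equation}
At finite squeezing the last term adds isotropic Gaussian noise. The state keeps the form found above, with parameters that converge to $\beta_j$ and $k_j$ as the squeezing grows. It therefore suffices to construct a filter for $\rho$.

For an even $w$, take the orthonormal states
\begin{equation}
|u_\pm\rangle=\bigotimes_j\frac1{\sqrt w}\sum_{l=0}^{w-1}(\pm1)^l|n_j+l\rangle .
\end{equation}
Let $\rho_{\min}$ be the least eigenvalue of $\rho$ on the number states that occur in them. Accept the two effects
\begin{equation}
\Pi_\pm=\rho_{\min}\,\rho^{-1/2}|u_\pm\rangle\langle u_\pm|\rho^{-1/2},
\end{equation}
whose sum is at most $1$. This filter is a quantum scissors \cite{pegg} moved to high photon number. Each outcome has probability $\rho_{\min}$. The scores are opposite, with magnitude at least $2(1-1/w)\sum_jk_j\sqrt{n_j}$.

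Choose $n_j=\lfloor2(1-\epsilon)\Lambda k_j^2/(\beta_j^2\cF_h)\rfloor$. Then $\ln(1/\rho_{\min})=(1-\epsilon)\Lambda+O(w)$, so the success probability exceeds $p$ for small $p$. The gain satisfies
\begin{equation}
G^2\ge[2-o(1)](1-\epsilon)(1-1/w)^2\cF_h\Lambda .
\end{equation}
Since $\epsilon$ and $w$ are arbitrary, the optimal squared gain is asymptotic to $2\cF_h\ln(1/p)$.

The ordinary quantum Fisher information of $\rho$ is $F_h=\sum_jh_j^2/(S_j+S_L)$. With Gaussian probes and a Gaussian readout the score is normal with variance at most $F_h$, so a threshold gives at most $[2+o(1)]F_h\Lambda$. The optimal filter thus replaces the total noise according to
\begin{equation}
S_j+S_L\;\longrightarrow\;S_j\,\frac{\artanh x_j}{x_j}\simeq\frac{S_j}{2}\ln\frac{4S_L}{S_j},
\end{equation}
where the last form holds for $S_j\ll S_L$. In the band where loss dominates, it enters the gain only logarithmically. For $S_L=100S_j$, the effective noise is $3.0S_j$ in place of $101S_j$.

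{\it Discussion and Conclusion.}
The gain studied here is a slope at $\theta=0$, as in Ref.~\cite{hu}. It measures the response of rare accepted events, such as triggers at a small false-alarm probability, to a weak signal. The product $pG^2$ never exceeds the Fisher information available without postselection, so the average strain sensitivity is not improved. We have not determined the optimal gain when $\ln(1/p)$ is proportional to $n$. Our filters are specified as measurement operators, and an efficient optical circuit for them remains to be found.

In conclusion, noise changes the optimal squared gain of weak measurement amplification from $1/p$ to $\ln(1/p)$. Equation~(\ref{main}) gives the exact coefficient over all adaptive protocols, and Eqs.~(\ref{closed}) and (\ref{gauss}) evaluate it for two models of a gravitational-wave interferometer. In both, a collective filter passes the limits of single-photon amplifiers and of thresholds on conventional data.

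\end{document}
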